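\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\mathrm{dist}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Par}[Thm]{ }
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\begin{document}

\title{Three-ball and doubling inequalities at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fefferman and Narasimhan proved a doubling inequality for polynomials on small balls of an algebraic variety, and Brudnyi obtained sharp inequalities of this kind from estimates for plurisubharmonic functions. These results require the balls to stay away from the singular locus.

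We determine what remains true up to the singular locus. A three-ball inequality, with an exponent independent of the center and of the radius, holds on a complex analytic set exactly when the set is locally irreducible. It allows arbitrary measurable sets, real or complex, in place of the smallest ball. Doubling holds on every complex analytic set and on every real semialgebraic set, outside a set of radii of bounded logarithmic measure. In the complex case it holds for all radii if and only if every limit variety along an arc is irreducible.
\end{abstract}

\section*{Introduction}

Let $f$ be a bounded holomorphic function on a complex analytic set $X\subset\C^n$. Write $B(x,r)$ for the part of $X$ in the ball of center $x$ and radius $r$, and $\|f\|_E$ for the supremum of $|f|$ on $E$. Two kinds of inequalities express that $f$ cannot be small on a ball without being small on a larger one: \textit{three-ball inequalities}
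$$\|f\|_{B(x,r)}\leq \|f\|_{B(x,r^2)}^{\theta}\,\|f\|_X^{1-\theta},$$
and the more precise \textit{doubling inequalities}
$$\|f\|_{B(x,2r)}\leq C\,\|f\|_{B(x,r)}.$$
What matters in both is that $\theta>0$ and $C$ do not depend on $x$ or $r$. If $X$ is smooth, they follow from Hadamard's three circles theorem. The problem considered here is whether they hold uniformly when $X$ has singularities.

\subsubsection*{Local inequalities on varieties}
C. Fefferman and R. Narasimhan proved doubling for polynomials of bounded degree near a regular point of a real algebraic variety (\cite{FN1}, \cite{FN2}). The dependence on the degree was studied by N. Roytwarf and Y. Yomdin \cite{RY}. A. Brudnyi \cite{Br} then obtained sharp inequalities of Remez type, in which the smaller ball is replaced by a measurable set, from a local inequality for plurisubharmonic functions. The constants in these results degenerate as the center approaches a singular point.

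One can approach the singular locus along a chain of balls contained in the regular part. O. Friedland and Y. Yomdin \cite{FY} showed that about $\log (1/r)$ balls are needed to reach distance $r$. However, every step multiplies the exponent $\theta$ by a fixed factor, so for a general holomorphic function this only gives an exponent which is a power of $r$.

\subsubsection*{Orders of vanishing and arcs}
At singular points, the known statements are infinitesimal. Izumi's theorem (\cite{Iz}, \cite{Re}) compares the orders of vanishing of a function along the exceptional divisors over a point at which $X$ is irreducible. C.-M. Pan \cite{Pan} gave a pointwise comparison of this kind for Lelong numbers, and T. Polstra \cite{Po} proved that on a normal algebraic variety Izumi's constant can be chosen independently of the point.

A ball of positive radius carries more information, because its center may move towards the singular locus while its radius shrinks. This is recorded by the \textit{limit varieties} of $X$ along arcs, introduced by R. W. Braun, R. Meise and B. A. Taylor \cite{BMT}. The density of $X$ in $B(x,r)$, as a function of $r$, plays for us the role that the Nash multiplicity sequence (\cite{LJ}, \cite{Hi}) plays for a formal arc: it is monotone and bounded, so it cannot drop often.

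\subsubsection*{Our results}
Let $X$ have pure dimension $d\geq 1$. For a Borel set $E\subset X$, let $|E|$ be its $2d$-dimensional Hausdorff measure or, if $E\subset \R^n$, its $d$-dimensional Hausdorff measure.

\medskip
\noindent\textbf{\textit{Main Theorem (\ref{thm:main}):}} Let $X$ be locally irreducible (for instance, normal) and let $K\subset X$ be compact. There are $c,\varepsilon,r_0>0$ such that
$$\sup_{B(x,r)}u\;\leq\; c\,\frac{\log r}{\log |E|}\,\sup_E u$$
for every $x\in K$, every $r\leq r_0$, every plurisubharmonic $u\leq 0$ on $B(x,r^{\varepsilon})$, and every $E\subset B(x,r)$ with $|E|>0$.
\medskip

In particular $\|f\|_{B(x,r)}\leq\|f\|_E^{\theta}\|f\|_X^{1-\theta}$ with $\theta=c\log r/\log|E|$, and the three-ball inequality holds with a uniform exponent. The order of $\theta$ is optimal already for the function $z$ on a disc. The hypothesis is necessary, since at a reducible point a function may vanish on one branch only.

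Doubling, on the other hand, fails even on the surface $xy=z^3$. We prove that it fails only for a set of radii of bounded logarithmic measure, which depends on the center but not on the function. We do this for complex analytic sets (Theorem \ref{thm:density}) and for polynomials on arbitrary real semialgebraic sets (Theorem \ref{thm:real}). We also characterize the complex analytic sets which have no exceptional radii (Theorem \ref{thm:criterion}). We do not give such a characterization for real sets.

The proofs use chains of balls, but estimate a Dirichlet integral over the whole chain instead of iterating an inequality along it. The use of the logarithm of a positive superharmonic function for this purpose is J. Moser's \cite{Mo}.

The paper is organized as follows. Section 1 contains preliminaries and the basic example. In Section 2 we introduce limit varieties and state the theorems. Section 3 is devoted to Dirichlet integrals on coverings of a disc. The Main Theorem is proved in Section 4. In Section 5 we prove the results on doubling, first for complex sets and then for real ones.

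\section{Plurisubharmonic functions on analytic sets}

\subsection{Preliminaries}

\begin{Par}\textbf{Notation and conventions.}
Throughout, $X$ is a closed analytic subset of pure dimension $d\geq1$ of a bounded open subset of $\C^n$. We write $\B(z,\rho)$ for an open Euclidean ball, $\D(t,\rho)$ for a disc in $\C$, and $B(x,r)=X\cap\B(x,r)$. A \textit{plurisubharmonic} (psh) function $u\leq0$ on an open subset of $X$ is only required to be defined and psh at the regular points, and may be identically $-\infty$ on some components. Its suprema are taken over regular points. We set
$$M_u(x,r)=\sup_{B(x,r)}u,\qquad L=\log(1/r).$$
The letters $C,c$ denote positive constants which may change from line to line.
\end{Par}

\begin{Par}\label{par:sub}\textbf{Subanalytic sets.}
We use the following standard facts about relatively compact subanalytic sets (see \cite{BM}, \cite{DM}, \cite{YC}).
\begin{enumerate}
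\item The curve selection lemma and \L ojasiewicz's inequality hold. In particular, a subanalytic function $F(\delta)$ which tends to $0$ with $\delta$ satisfies $F(\delta)<\delta^a$ for some $a>0$ and all small $\delta$.
\item In a subanalytic family of sets, the relation of lying in the same path component of a member is subanalytic.
\item If $S$ is compact subanalytic of dimension at most $e$, then $S$ is covered by $C\eta^{-e}$ balls of radius $\eta\leq 1$, and $\mathcal H^e(S\cap\B(z,\eta))\leq C\eta^e$ for all $z$.
\end{enumerate}
Suppose that $g$ is analytic near $S$ and that its zero set in $S$ has dimension less than $e$. Applying \L ojasiewicz's inequality, and (3) to $S$ and to this zero set, we get $a>0$ with
\begin{equation}\label{eq:sublevel}
\mathcal H^e(S\cap\{|g|<\delta\})\leq C\delta^a .
\end{equation}
\end{Par}

\subsection{Motivation}

\begin{Ex}\label{ex:A}
Let $X=\{w_1w_2=w_3^{k+1}\}$ with $k\geq2$, near the origin. Take $x=(\rho,0,0)$ and $r=3\rho/4$. On $B(x,r)$ we have $|w_1|\geq\rho/4$ and $|w_3|\leq\rho$, whereas $B(x,2r)$ contains the point $(0,\rho,0)$. Hence
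$$\|w_2\|_{B(x,r)}\leq4\rho^k,\qquad \|w_2\|_{B(x,2r)}\geq\rho .$$
So doubling fails for a linear function on a normal surface, and the same computation applies to its real points. Moreover, an inequality $\|f\|_{B(x,2r)}\leq\|f\|_{B(x,r)}^\theta\|f\|_X^{1-\theta}$ forces $\theta\leq1/k$. Thus the exponent need not tend to $1$ as $r\to0$, as it does at regular points, and it is not bounded below in terms of the multiplicity.
\end{Ex}

\subsection{Local projections}

\begin{Par}\label{par:proj}
Let $x_0\in X$. After a generic real orthogonal change of coordinates, there are small polydiscs $\Delta\subset\C^d$ and $\Delta''\subset\C^{n-d}$, with $\Delta\times\Delta''$ centered at $x_0$, such that the projection
$$\pi:X\cap(\Delta\times\Delta'')\longrightarrow\Delta$$
is a branched covering, say of degree $m$ (see \cite{Ch}). Real coordinates suffice because real subspaces are Zariski dense in the Grassmannians. Write $z=(z',t)\in\C^{d-1}\times\C$. The covering is unramified outside $\{D=0\}$, where $D(z',t)$ is a reduced Weierstrass polynomial in $t$. Its discriminant $D_1(z')$ is not identically zero. We take all these data to be defined on slightly larger polydiscs.

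Let $P\subset\Delta$ be a ball, let $Y$ be open and closed in $\pi^{-1}(P)$, and let $u$ be psh and bounded above on $Y$. The maximum and the sum of $u$ over the fibers of $Y\to P$ are psh and bounded above outside $\{D=0\}$. They therefore extend to psh functions on $P$.
\end{Par}

\begin{Lemma}\label{lem:proj}
There are $C,N$ with the following properties.
\begin{enumerate}
\item For $z,w\in\Delta$, every point of $\pi^{-1}(z)$ is within $C|z-w|^{1/m}$ of a point of $\pi^{-1}(w)$.
\item For compact $E\subset\pi^{-1}(\Delta)$ we have $|\pi(E)|\geq |E|^N/C$. Here $\pi(E)$ is measured in $\R^d$ if $E\subset\R^n$, and in $\C^d$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $y\in\pi^{-1}(z)$, and let $y_1,\dots,y_m$ be the points over $w$, repeated according to multiplicity. For a linear form $\ell$ of norm one, the values of $\ell$ on a fiber are the roots of a monic polynomial of degree $m$ whose coefficients are uniformly Lipschitz on $\Delta$. Hence $\prod_i|\ell(y-y_i)|\leq C|z-w|$. It suffices to choose $\ell$ with $|\ell(y-y_i)|\geq c|y-y_i|$ for all $i$.

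(2) If $|D(z)|\geq\delta$, the local inverses of $\pi$ are holomorphic and bounded on $\B(z,c\delta)$, so their derivatives at $z$ are at most $C/\delta$. By (\ref{eq:sublevel}), applied to $D\circ\pi$ on $X$ or on $X\cap\R^n$, and by the area formula,
$$|E|\leq C\delta^a+C\delta^{-2d}|\pi(E)|.$$
Choose $\delta$ so that the first term equals $|E|/2$.
\end{proof}

\subsection{The regular case}

The next lemma is a form of Brudnyi's inequality \cite{Br}. We recall the argument.

\begin{Lemma}\label{lem:smooth}
Let $0<4\rho<R\leq1$, and let $W\leq0$ be psh on $\B(z_0,R)\subset\C^d$, with $\sup_{\B(z_0,\rho)}W\geq-A$, $A>0$. Let $S\subset\B(z_0,\rho)$ be compact. Assume either that $S$ has measure $|S|>0$ in $\C^d$, or that $z_0$ is real and $S\subset\R^d$ has measure $|S|>0$ in $\R^d$. Then, with $C=C(d)$,
$$\sup_SW\geq-A\left(1+C\,\frac{\log(C/|S|)}{\log(R/\rho)}\right).$$
\end{Lemma}

\begin{proof}
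Put $A'=A\log4/\log(R/\rho)$ and
$$w(z)=\Big(W(z_0+\rho z)-\sup_{\B(z_0,4\rho)}W\Big)/A'.$$
Then $w\leq0$ on $\B(0,4)$, and $\sup_{\B(0,1)}w\geq-1$ by the three circles theorem. By the two constants theorem there is a point $y$ in the real unit ball with $w(y)\geq-C$. Using polar coordinates at $y$, we find a real line through $y$ which meets $(S-z_0)/\rho$ in a set of length at least $c|S|$. On the complex line containing it, $w\leq 0$ on the disc of radius $3$ about $y$. By Cartan's estimate, $w\geq-C\log(C/\eta)$ on the disc of radius $2$, outside discs whose radii add up to $\eta$. Take $\eta=c|S|/4$.
\end{proof}

\section{Limit varieties and statement of the results}

\subsection{Densities and limit varieties}

Let $\Theta(x,r)$ be the quotient of $\mathcal H^{2d}(B(x,r))$ by the volume of a ball of radius $r$ in $\C^d$. By Lelong's theorem it is nondecreasing in $r$, and it is at least $1$ if $x\in X$. It is bounded for $x$ in a compact subset of $X$ and $r$ small.

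\begin{Def}
Let $x_j$ be a sequence in a compact subset of $X$, and let $r_j\to0$. By Bishop's theorem, a subsequence of the sets $(X-x_j)/r_j$ converges, in the Hausdorff sense on compact sets, to an analytic set $Z\subset\C^n$ of pure dimension $d$. We call $Z$ a \textit{limit variety} of $X$. We say that it is a limit variety \textit{along an arc} if $x_j=\gamma(s_j)$ and $r_j=s_j^q$, where $\gamma$ is a germ of real analytic arc in $X$, $q$ is a positive integer, and $s_j\to0^+$.
\end{Def}

A limit variety contains $0$. It is algebraic, because its volume in $\B(0,\rho)$ is $O(\rho^{2d})$. Along a further subsequence, the currents of integration converge to a combination of the components of $Z$ with positive integer coefficients. We refer to \cite{Ch} for these facts.

\subsection{Statements}

\begin{Thm}\label{thm:main}\textbf{(Main Theorem)}
Let $X$ be locally irreducible and let $K\subset X$ be compact. There are $c,\varepsilon,r_0>0$ with the following property. If $x\in K$, $0<r\leq r_0$, $u\leq0$ is psh on $B(x,r^\varepsilon)$, and $E\subset B(x,r)$ is a Borel set with $|E|>0$, then
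$$M_u(x,r)\leq c\,\frac{\log r}{\log|E|}\,\sup_Eu .$$
\end{Thm}

\begin{Def}
For $x\in X$ and $0<r<1$, let $H(x,r)$ be the least $H\geq0$ such that
$$M_u(x,2r)\leq\Big(1-\frac{H}{\log(1/r)}\Big)M_u(x,r)$$
for all bounded psh functions $u\leq0$ on $X$.
\end{Def}

Clearly $H(x,r)\leq\log(1/r)$. Near a regular point, Hadamard's theorem says that $H$ is bounded. A bound for $H$ gives a doubling inequality (see Corollary \ref{cor:doubling}). The next three theorems assume no irreducibility.

\begin{Thm}\label{thm:density}
For every compact $K\subset X$ there are $C,r_0>0$ such that, for $x\in K$ and $r\leq r_0$,
$$\Theta(x,3r)-\Theta(x,r)\leq10^{-d}\quad\Longrightarrow\quad H(x,r)\leq C .$$
For each $x\in K$, the remaining radii $r\leq r_0$ form a set of measure at most $C$ with respect to $dr/r$.
\end{Thm}

\begin{Thm}\label{thm:criterion}
The following conditions on $X$ are equivalent.
\begin{enumerate}
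\item For every compact $K\subset X$, $H(x,r)$ is bounded for $x\in K$ and $r$ small.
\item For every compact $K\subset X$ and every $k$ there is $C$ such that $\|p\|_{B(x,2r)}\leq C\|p\|_{B(x,r)}$ for $x\in K$, $r$ small, and all polynomials $p$ of degree at most $k$.
\item Every limit variety of $X$ is irreducible.
\item Every limit variety of $X$ along an arc is irreducible.
\end{enumerate}
\end{Thm}

We say that a semialgebraic set has \textit{complexity} at most $k$ if it is a Boolean combination of at most $k$ sets defined by polynomial inequalities of degree at most $k$.

\begin{Thm}\label{thm:real}
Given $n$ and $k$, there are $C$ and $N$ with the following property. For every semialgebraic $S\subset\R^n$ of complexity at most $k$ and every $x\in\R^n$, there are $\rho_1,\dots,\rho_N>0$ such that
$$\|p\|_{S\cap\B(x,2r)}\leq C^{\deg p}\,\|p\|_{S\cap\B(x,r)}$$
for every polynomial $p$ and every $r>0$ outside the intervals $[\rho_i/C,C\rho_i]$.
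\end{Thm}

\section{Dirichlet integrals on coverings of a disc}

\subsection{Setting: notation and hypothesis}\label{sub:setting}
Let $\Sigma\subset\D(t,R)$ be a finite set, and let $T\to\D(t,R)\setminus\Sigma$ be an unramified covering with at most $m$ sheets, not necessarily connected. We give $T$ the flat metric of the disc and write $T_\rho$ for the part of $T$ over $\D(t,\rho)$. Let $v\geq0$ be superharmonic on $T$, the constant $+\infty$ being allowed on any component.

\begin{Lemma}\label{lem:energy}
Let $\psi$ be of class $C^1$ on $[0,b]$ and constant on $[b,+\infty]$. Then for $\rho<R$,
$$\int_{T_\rho}|\nabla\psi(v)|^2\leq\frac{2\pi m}{\log(R/\rho)}\int_0^b\sigma\,\psi'(\sigma)^2\,d\sigma .$$
\end{Lemma}

\begin{proof}
We may replace $v$ by $\min(v,b)$. Let $I$ be the integral on the right, and put $\chi(s)=\int_0^b\min(s,\sigma)\psi'(\sigma)^2d\sigma$. Then $0\leq\chi\leq I$, $\chi'\geq0$ and $\chi''=-\psi'^2$. If $v$ is smooth,
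$$-\Delta\chi(v)=-\chi'(v)\Delta v+|\nabla\psi(v)|^2\geq|\nabla\psi(v)|^2 .$$
The inequality between the outer terms holds in general, by local regularization and lower semicontinuity of Dirichlet integrals.

The sum $\Phi$ of $\chi(v)$ over the fibers is superharmonic with values in $[0,mI]$, so it extends across $\Sigma$. By the Riesz decomposition,
$$\int_{\D(t,R)}\log\frac{R}{|s-t|}\,(-\Delta\Phi)(ds)\leq2\pi\Phi(t)\leq2\pi mI .$$
The logarithm is at least $\log(R/\rho)$ on $\D(t,\rho)$, and the Lemma follows.
\end{proof}

\subsection{A Harnack inequality}

\begin{Prop}\label{prop:harnack}
In the situation of Section \ref{sub:setting}, let $0<\delta\leq\rho$ and $\Lambda\geq 1$. Assume that:
\begin{enumerate}
\item $\Sigma$ has at most $k$ points, $t\notin\Sigma$, and distinct points of $\Sigma\cup\{t\}$ are at distance at least $\delta$;
\item any two points of $T$ over $t$ are joined by a path in $T$ over $\overline{\D}(t,\rho)$;
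\item $1+\log(\rho/\delta)\leq\Lambda\log(R/4\rho)$.
\end{enumerate}
If $a>0$ and $v\leq a$ at some point over $t$, then there is $s\in\D(t,\rho)\setminus\Sigma$ such that $v\leq Ca$ at all points over $s$. The constant $C$ depends only on $m$, $k$ and $\Lambda$.
\end{Prop}

\begin{proof}
Let $A>0$, to be chosen later, and put $\varphi=\min\{\log(1+v/a),A\}$. This function is nonnegative and superharmonic. In Lemma \ref{lem:energy} we have $b=a(e^A-1)$ and $\int_0^b\sigma(a+\sigma)^{-2}d\sigma\leq A$. Hence
\begin{equation}\label{eq:logenergy}
\int_{T_{4\rho}}|\nabla\varphi|^2\leq\frac{2\pi mA}{\log(R/4\rho)} .
\end{equation}

Let $G$ be $\overline\D(t,2\rho)$ minus the discs $\D(z,\delta/3)$, $z\in\Sigma$. These discs are disjoint and do not contain $t$. Pushing the paths in (2) radially out of them, and lifting the homotopy, we may assume that these paths lie over $G$.

Put $\lambda(s)=\min\{\dist(s,\Sigma),\rho\}$, a $1$-Lipschitz function. Choose a maximal family of points $s_0=t,s_1,s_2,\dots$ of $G$ such that the discs $\D(s_i,\lambda(s_i)/50)$ are disjoint. Then:
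\begin{itemize}
\item the discs $Q_i=\D(s_i,\lambda(s_i)/10)$ cover $G$;
\item the discs $Q_i^*=\D(s_i,\lambda(s_i)/2)$ lie in $\D(t,4\rho)\setminus\Sigma$ and have bounded overlap;
\item if $Q_i$ meets $Q_j$, their radii are comparable and $Q_j\subset Q_i^*$.
\end{itemize}
The number of these discs is at most
$$C\int_{\D(t,3\rho)\cap\{\lambda\geq\delta/4\}}\lambda^{-2}\leq C\,(1+\log(\rho/\delta)).$$

By (2), any two lifts of $Q_0$ to $T$ are joined by a chain of distinct lifts of discs $Q_i$, each one meeting the next. By Poincar\'e's inequality, which is scale invariant in the plane, the means of $\varphi$ on two consecutive members differ by at most $C\|\nabla\varphi\|_{L^2}$, the norm being taken on the corresponding lift of $Q_i^*$. We add these differences and use the Cauchy--Schwarz inequality, (\ref{eq:logenergy}) and (3). It follows that the means of $\varphi$ on any two lifts of $Q_0$ differ by at most
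$$C\,\big(1+\log(\rho/\delta)\big)^{1/2}\left(\frac{A}{\log(R/4\rho)}\right)^{1/2}\leq C\sqrt{\Lambda A}.$$

On one lift of $Q_0$ we have $\varphi\leq\log2$ at the center, so the mean there is at most $\log2$. Now fix $A$ so large that $m(\log2+C\sqrt{\Lambda A})<A$. The sum of $\varphi$ over the fibers then has mean less than $A$ on $Q_0$, and hence is less than $A$ at some $s\in Q_0$. At all points over $s$ we get $\varphi<A$, and so $v<e^Aa$.
\end{proof}

\subsection{From Dirichlet integrals to upper bounds}

\begin{Lemma}\label{lem:sup}
Let $G\subset\C^l$ be a domain, $G'\subset G$ a compact set, and $A,\eta>0$. Let $g\geq0$ be subharmonic on $G$, with $\int_G|\nabla(1+g)^{1/4}|^2\leq A$. Assume one of the following:
\begin{enumerate}
\item $g\leq A$ on a given ball in $G$;
\item $l=1$, $g$ is continuous, and $g\leq A$ on a subset of length at least $\eta$ of a given compact segment in $G$.
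\end{enumerate}
Then $g\leq C$ on $G'$, where $C$ does not depend on $g$ or on the subset in (2).
\end{Lemma}

\begin{proof}
Take a smoothly bounded domain $G''\Subset G$ which contains $G'$ and the segment, or $G'$ and a part of the ball. Poincar\'e's inequality, together with the trace theorem in case (2), bounds $(1+g)^{1/4}$ in $L^2(G'')$. Thus $\int_{G''}g^{1/2}\leq C$. Nonnegative subharmonic functions satisfy the mean value inequality, up to a constant, with every positive exponent (see \cite{LS}). Hence $g\leq C$ on $G'$.
\end{proof}

The following consequence is a form of the known doubling inequality for functions of bounded valency (compare \cite{RY}).

\begin{Cor}\label{cor:valent}
Let $G\subset \C$, $G'$, $\eta$ and the segment be as in Lemma \ref{lem:sup} (2). Let $F$ be holomorphic on $G$, and suppose that $F$ is constant or takes each value at most $q\geq1$ times. If $|F|\leq\mu$ on a subset of length at least $\eta$ of the segment, then $|F|\leq C^q\mu$ on $G'$.
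\end{Cor}

\begin{proof}
We may assume that $F$ is not constant, so $\mu>0$. Put $g=\frac1q\log^+(|F|/\mu)$. Changing variables by $F$,
$$\int_G|\nabla(1+g)^{1/4}|^2\leq 2\pi q\int_0^\infty\frac{d\sigma}{16\,q^2(1+\sigma/q)^{3/2}}=\frac{\pi}{4},$$
and Lemma \ref{lem:sup} applies.
\end{proof}

\section{Proof of the main result}

In this section $X$ is locally irreducible. By compactness, it is enough to prove Theorem \ref{thm:main} for $x$ in a small neighbourhood of a given point $x_0$. We fix a projection at $x_0$ as in \ref{par:proj}.

\subsection{Connecting the sheets over a line}

The next lemma is the only place in the proof where local irreducibility is used. Its first step is Zariski's argument for the local Lefschetz theorem.

\begin{Lemma}\label{lem:connect}
There is $\varepsilon_0\in(0,1]$ such that the following holds for all small $\delta$. Let $z=(z',t)$ be near $\pi(x_0)$, with $D(z)D_1(z')\neq0$, and let $y_1,y_2\in\pi^{-1}(z)$ satisfy $|y_1-y_2|\leq\delta$. Then $y_1$ and $y_2$ are joined by a path in $X$ over $\big(\{z'\}\times\overline\D(t,\delta^{\varepsilon_0})\big)\setminus\{D=0\}$.
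\end{Lemma}

\begin{proof}
Let $y\in \pi^{-1}(\Delta)$, with $\pi(y)=(z_0',t_0)$, and let $\eta>0$ be small. Put $P''=\D(t_0,\eta)$. Choose a polydisc $P'$ about $z_0'$, of radius less than $\eta$, such that $D$ has no zeros on $P'\times\{\eta/2\leq|t-t_0|\leq\eta\}$. Let $Y$ be the connected component of $\pi^{-1}(P'\times P'')$ containing $y$. For small $\eta$, the only point of $Y$ over $\pi(y)$ is $y$. Every irreducible component of $Y$ maps onto $P'\times P''$, and so contains $y$. As $X$ is irreducible at $y$, the set $Y$ is irreducible, and $Y^\circ=Y\setminus\pi^{-1}\{DD_1=0\}$ is connected.

We claim that the slice $Y^\circ_{z'}$ over $\{z'\}\times P''$ is connected whenever $D_1(z')\neq0$. Fix $t_1$ with $|t_1-t_0|=3\eta/4$. Over $P'\times\{t_1\}$ the covering $Y$ is trivial, with sections $\sigma_1,\dots,\sigma_l$. Every component of a slice contains one of the points $\sigma_i(z')$. Over the connected set $P'\setminus\{D_1=0\}$ the zeros of $D(z',\cdot)$ in $P''$ are simple and stay away from $\partial P''$, so the slices form a locally trivial family. The partition of $\{1,\dots,l\}$ given by the components of the slice is therefore independent of $z'$. Each of its classes defines an open and closed subset of $Y^\circ$. So there is only one class, and the claim is proved.

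Now fix a small $\rho_0>0$, and let $z$ range over a small closed polydisc about $\pi(x_0)$. For $y_1,y_2$ as in the statement, let $\varrho(y_1,y_2)$ be the infimum of the $\rho\leq\rho_0$ such that they are joined over $(\{z'\}\times\overline\D(t,\rho))\setminus\{D=0\}$. If there is no such $\rho$, put $\varrho=\rho_0$. Let $F(\delta)$ be the supremum of $\varrho$ for $|y_1-y_2|\leq\delta$.

If a sequence of pairs converges to $(y,y)$, then eventually both points lie in $Y$, and the claim gives $\varrho\leq2\eta$. By compactness, $F(\delta)\to0$ as $\delta\to0$. Since $F$ is subanalytic by \ref{par:sub} (2), we get $F(\delta)<\delta^{\varepsilon_0}$ for some $\varepsilon_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first isolate a group of sheets around $x$. We then compare the maximum of $u$ over these sheets with its sum, and finally apply the regular case to the sum. Throughout, $r$ is small and the constants do not depend on $x,r,u,E$.

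\subsubsection*{A group of sheets}
Put $\beta=\varepsilon_0/8m$, $\varepsilon=\beta^m/2m$, and $\sigma_i=r^{\beta^i/2m}$ for $i=0,\dots,m$. The fiber $\pi^{-1}(\pi(x))$ has at most $m-1$ points other than $x$. So one of the $m$ intervals $(\sigma_i,\sigma_{i+1}]$ contains none of their distances to $x$. Write this interval as $(\sigma,\sigma^\beta]$, and set
$$R=\sigma^{2m\beta},\qquad\rho=R^2=\sigma^{\varepsilon_0/2}.$$
Then
\begin{equation}\label{eq:scales}
r\leq\sigma^{2m},\qquad 2r\leq\rho,\qquad\sigma^\beta\leq r^\varepsilon,\qquad\log(R/\rho)\geq cL .
\end{equation}
By Lemma \ref{lem:proj} (1), every point over $\B(\pi(x),R)$ is within $C\sigma^{2\beta}\leq\sigma^\beta/4$ of a point of $\pi^{-1}(\pi(x))$. Hence
$$Y=\{y\in\pi^{-1}(\B(\pi(x),R)):\ |y-x|<\sigma^\beta/2\}$$
is open and closed in $\pi^{-1}(\B(\pi(x),R))$, and $B(x,r)\subset Y\subset B(x,r^\varepsilon)$.

By the same lemma, the points of $Y$ over $\B(\pi(x),2r)$ are within $\sigma+Cr^{1/m}\leq2\sigma$ of $x$. Since $(4\sigma)^{\varepsilon_0}\leq\rho$, Lemma \ref{lem:connect} gives:
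\begin{itemize}
\item[$(*)$] if $z=(z',t)\in\B(\pi(x),2r)$ and $D(z)D_1(z')\neq0$, any two points of $Y$ over $z$ are joined in $Y$ over $(\{z'\}\times\overline\D(t,\rho))\setminus\{D=0\}$.
\end{itemize}

\subsubsection*{From the maximum to the sum}
Let $w$ and $W$ be the maximum and the sum of $u$ over the fibers of $Y$. They are psh on $\B(\pi(x),R)$. We may assume that $M_u(x,r)>-\infty$. Let $a>-M_u(x,r)$. There is $y\in B(x,r)$ with $D(\pi(y))\neq0$ and $u(y)>-a$. By the mean value inequality, $w>-2a$ on at least half of $\B(\pi(y),r)$. By (\ref{eq:sublevel}), the set $\{|DD_1|<r^N\}$ has smaller measure than this if $N$ is a large constant. So we can choose $z=(z',t)\in\B(\pi(x),2r)$ with
$$w(z)>-2a,\qquad|D(z)D_1(z')|\geq r^N .$$

Let $t_1,t_2,\dots$ be the zeros of $D(z',\cdot)$. Then $|D(z)D_1(z')|$ is a product of the numbers $|t-t_i|$ and $|t_i-t_j|$. They are all at most $1$ because $\Delta$ is small, and so they are all at least $r^N$.

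We apply Proposition \ref{prop:harnack} to $v=-u$, on the part of $Y$ over $(\{z'\}\times\D(t,R/2))\setminus\{D=0\}$, with $\delta=r^N$. We have just checked hypothesis (1). Hypothesis (2) is $(*)$, and (3) follows from (\ref{eq:scales}). We obtain $s\in\D(t,\rho)$ with
\begin{equation}\label{eq:sum}
W(z',s)\geq-Ca .
\end{equation}

\subsubsection*{Conclusion}
By \ref{par:sub} (3) we have $|E|\leq Cr^d$, so $\log(1/|E|)\geq L/2$. Choose a compact set $E'\subset E$ on which $D\circ\pi\neq0$, with $|E'|\geq|E|/2$, and take $z_0\in\pi(E')$. Both $\pi(E')$ and $(z',s)$ lie in $\B(z_0,3\rho)$, and $W$ is defined on $\B(z_0,R/2)$. Since $u\leq0$, we have $W\leq\sup_Eu$ on $\pi(E')$. Lemma \ref{lem:smooth}, together with Lemma \ref{lem:proj} (2), (\ref{eq:scales}) and (\ref{eq:sum}), now gives
$$\sup_Eu\geq\sup_{\pi(E')}W\geq-Ca\left(1+\frac{\log(1/|E|)}{L}\right)\geq-Ca\,\frac{\log|E|}{\log r}.$$
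Letting $a$ decrease to $-M_u(x,r)$ completes the proof.\qed

\subsection{Consequences of the main result}

\begin{Cor}\label{cor:doubling}
Let $X$ be locally irreducible and $K\subset X$ compact. There are $\theta,C,r_0>0$ such that the following hold for $x\in K$ and $r\leq r_0$.
\begin{enumerate}
\item $\|f\|_{B(x,r)}\leq\|f\|_{B(x,r^2)}^\theta\|f\|_X^{1-\theta}$ for every bounded holomorphic $f$.
\item $M_u(x,2r)\leq M_u(x,r)+C\,H(x,r)\,|M_u(x,r_0)|$ for every psh $u\leq0$ on $X$ with $M_u(x,r_0)>-\infty$.
\item If $X$ is an open subset of an irreducible affine algebraic variety, then $\|p\|_{B(x,2r)}\leq C^{H(x,r)\deg p}\|p\|_{B(x,r)}$ for every polynomial $p$.
\end{enumerate}
\end{Cor}

\begin{proof}
Recall that $|B(x,r)|\geq cr^{2d}$. For (1), take $u=\log(|f|/\|f\|_X)$ and $E=B(x,r^2)$ in Theorem \ref{thm:main}. For (2), apply the Theorem with radius $r_0$ and $E=B(x,r)$. This gives $|M_u(x,r)|\leq CL\,|M_u(x,r_0)|$, and it remains to apply the definition of $H$ to $\max(u,-N)$ with $N$ large. For (3), use (2) and Sadullaev's inequality $\|p\|_X\leq C^{\deg p}\|p\|_{B(x,r_0)}$ (see \cite{Sa}), which is uniform for $x\in K$ by compactness.
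\end{proof}

Since the outer ball in Theorem \ref{thm:main} shrinks with $r$, the Theorem can be iterated. This gives a modulus of continuity for relative extremal functions which is uniform up to the singular locus.

\begin{Cor}
Let $X$ be locally irreducible. Let $E\subset X$ be compact, real or not, and suppose that $|E\cap B(x,r)|\geq r^N$ for all $x\in E$ and $r\leq r_1$. There are $C,\alpha>0$ such that every psh function $u\leq1$ on $X$ with $u\leq0$ on $E$ satisfies
$$u(y)\leq C\,|\log\dist(y,E)|^{-\alpha}$$
at the regular points $y$ near $E$.
\end{Cor}

\begin{proof}
We may assume $u\geq0$. For $x\in E$, Theorem \ref{thm:main} applied to $u-M_u(x,r^\varepsilon)$ gives $M_u(x,r)\leq(1-c/N)M_u(x,r^\varepsilon)$. This can be repeated at least $\log L/\log(1/\varepsilon)-C$ times.
\end{proof}

\section{Doubling at singular points}

\subsection{Complex analytic sets}

Theorems \ref{thm:density} and \ref{thm:criterion} both rest on the following result.

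\begin{Prop}\label{prop:limit}
Let $Z$ be the limit variety given by $(x_j,r_j)$. If every irreducible component of $Z$ which meets $\overline\B(0,2)$ also meets $\B(0,1)$, then $H(x_j,r_j)$ is bounded.
\end{Prop}

\begin{proof}
Suppose not; we pass to subsequences freely. There are bounded psh functions $u_j\leq0$ on $X$ such that $b_j=-M_{u_j}(x_j,r_j)$ is positive and such that the psh functions
$$g_j=\frac{L_j}{b_j}\,\max(u_j+b_j,0),\qquad L_j=\log(1/r_j),$$
satisfy $\sup_{B(x_j,2r_j)}g_j\to\infty$. Note that $g_j=0$ on $B(x_j,r_j)$.

Let $x_j\to x_0$. Choose a projection $\pi$ at $x_0$ as in \ref{par:proj} which is also proper on $Z$. We work in the rescaled coordinates, on the sets $X_j=(\pi^{-1}(\Delta)-x_j)/r_j$. Let $k$ be the order of $D$ at $\pi(x_0)$. The largest Taylor coefficient of order at most $k$ of $z\mapsto D(\pi(x_j)+r_jz)$ is at least $cr_j^k$, and the remainder is locally $O(r_j^{k+1})$. After division by this coefficient, these functions therefore converge to a nonzero polynomial. Let $\Omega\subset\C^d$ be the complement of its zero set. Over any ball $Q\Subset\Omega$, the covering $X_j$ is a union of holomorphic sections for large $j$.

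\medskip
\textit{The Dirichlet integrals are bounded.} We have $(1+g_j)^{1/4}=\psi(-u_j)$, where $\psi(\sigma)=(1+L_j(b_j-\sigma)/b_j)^{1/4}$ on $[0,b_j]$ and $\psi=1$ beyond $b_j$. Moreover
$$\int_0^{b_j}\sigma\psi'(\sigma)^2d\sigma\leq\frac{L_j}{16}\int_0^\infty(1+\xi)^{-3/2}d\xi=\frac{L_j}{8}.$$
We apply Lemma \ref{lem:energy} on almost every line through $Q$ parallel to a coordinate axis, with a bounded inner radius and outer radius $c/r_j$. Integrating over these lines, we get
\begin{equation}\label{eq:bounded}
\int_Q|\nabla(1+g_j\circ\tau)^{1/4}|^2\leq C(Q)
\end{equation}
for every section $\tau$ of $X_j$ over $Q$.

\medskip
\textit{The functions are large away from the ramification.} Take $y_j\in X_j\cap\B(0,2)$ outside the ramified fibers, with $g_j(y_j)\to\infty$ and $y_j\to y\in Z$. Choose a small product of balls $P\times P''$ about $y$ such that $Z$ does not meet $\overline P\times\partial P''$, and such that every component of $Z$ meeting $\overline{P}\times\overline{P''}$ contains $y$. For large $j$, the set $X_j\cap(P\times P'')$ is a branched covering of $P$, and the maximum of $g_j$ over its fibers is psh.

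There is a disc in $P$, in a complex line, with center $\pi(y)$ and boundary in $\Omega$. We apply the maximum principle on its translate with center $\pi(y_j)$. This gives points $p_j\in X_j\cap(P\times P'')$ with $g_j(p_j)\to\infty$ and $p_j\to p$, where $\pi(p)\in\Omega$.

\medskip
\textit{Continuation to the unit ball.} Since $\pi$ is proper on $Z$, the part of $Z$ over a given closed ball lies in a large open ball of $\C^n$. For large $j$, the part of $X_j$ over the first ball misses the boundary of the second. Hence sections of $X_j$ over a fixed ball which are bounded at one point are uniformly bounded, and they subconverge to a section of $Z$.

Let $Q_0\Subset\Omega$ be a ball about $\pi(p)$, and let $\tau_{j,0}$ be the section through $p_j$. Its limit lies in an irreducible component $Z_1$ of $Z$. This component contains $p$, hence $y$, and so it meets $\B(0,1)$ by hypothesis. Let $\Omega_1\subset\Omega$ be a nonempty Zariski open set over which $Z$ is unramified. Then $Z_1\cap\pi^{-1}(\Omega_1)$ is connected and dense in $Z_1$. So it contains a path from a point of the limit section to a point of $\B(0,1)$.

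Cover the projection of this path by a chain of balls $Q_1,\dots,Q_l\Subset\Omega_1$, and continue $\tau_{j,0}$ to sections $\tau_{j,i}$ over $Q_i$. Their limits follow the path, because $Z$ is unramified over $\Omega_1$. Therefore $\tau_{j,l}$ maps a fixed ball in $Q_l$ into $\B(0,1)$, where $g_j=0$. By (\ref{eq:bounded}) and Lemma \ref{lem:sup}, applied successively on $Q_l,Q_{l-1},\dots,Q_0$, the functions $g_j\circ\tau_{j,0}$ are locally uniformly bounded on $Q_0$. This contradicts $g_j(p_j)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that the pairs $(x_j,r_j)$ satisfy the density condition and that $H(x_j,r_j)\to\infty$. Then $r_j\to0$. Pass to a limit variety $Z$ and to the limit of the currents. By Proposition \ref{prop:limit}, some component $Z_1$ contains a point $y\in\overline\B(0,2)$ and misses $\B(0,1)$. Its density about $0$ vanishes at radius $1$. At radius $3$ it is at least $9^{-d}$, by Lelong's bound in $\B(y,1)$. The densities of the other components are nondecreasing. As spheres carry no mass,
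$$\liminf_j\big(\Theta(x_j,3r_j)-\Theta(x_j,r_j)\big)\geq9^{-d},$$
a contradiction. The last assertion follows from
$$\int_0^{r_0}\big(\Theta(x,3r)-\Theta(x,r)\big)\frac{dr}{r}\leq\Theta(x,3r_0)\log3 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (3). Then (4) is clear, and (1) follows from Proposition \ref{prop:limit}, because every limit variety contains $0$.

To prove (2), we first note that $X$ is locally irreducible. Otherwise, write a germ of $X$ as $X'\cup X''$, where $X'$ is one component and $X''$ is the union of the others. Take points $x_j\in X'\setminus X''$ tending to the base point, and $r_j=\dist(x_j,X'')$. The resulting limit variety contains $0$ and also a $d$-dimensional subvariety which misses $0$, contrary to (3).

Now let $X^1$ be one of the finitely many connected components of $X$ meeting $K$. It is irreducible. On the finite dimensional space of restrictions to $X^1$ of polynomials of degree at most $k$, the norms $\|\cdot\|_{X^1}$ and $\|\cdot\|_{B(x,r_0)}$ are equivalent, uniformly for $x\in K\cap X^1$. So (2) follows from (1) and Corollary \ref{cor:doubling} (2), applied to $\log(|p|/\|p\|_{X^1})$.

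Conversely, suppose that $(x_j,r_j)$ gives a reducible limit variety $Z$. Moving $x_j$ by $O(r_j)$ inside $X$ translates $Z$, so we may assume that $0$ lies on only one component $Z_1$. Let $p$ be a polynomial, of degree $k$, vanishing on $Z_1$ but not on $Z$. Write $p_{x,r}(w)=p((w-x)/r)$. There are $\delta,\Lambda,c>0$ and $\eta_j\to0$ such that the triples $(x_j,r_j,\eta_j)$ satisfy
\begin{equation}\label{eq:bad}
0<r<\eta,\qquad\|p_{x,r}\|_{B(x,\delta r)}\leq\eta,\qquad\|p_{x,r}\|_{B(x,\Lambda r)}\geq c .
\end{equation}
This contradicts (2), applied a bounded number of times.

Next, for a fixed large $N$ and all large $j$, the function
$$u_j=\max(\log|p_{x_j,r_j}|,-N)-(k+1)\log(1/r_j)$$
is bounded and negative on $X$. Condition (1), applied a bounded number of times, would give
$$N+\log c\leq M_{u_j}(x_j,\Lambda r_j)-M_{u_j}(x_j,\delta r_j)\leq C\Big(k+1+\frac{N}{\log(1/r_j)}\Big),$$
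with $C$ independent of $N$ and $j$. Letting $j\to\infty$ and then $N\to\infty$, we see that (1) fails.

Finally, (\ref{eq:bad}) is a subanalytic condition on $(x,r,\eta)$. By the curve selection lemma it holds along a real analytic arc $(\gamma(s),r(s),\eta(s))$, $s>0$, with $\gamma(0)\in X$ and $\eta(0)=0$. After a change of parameter, $r(s)=s^q$. On a limit variety along this arc, $p$ vanishes near $0$ but not identically. This variety is reducible, so (4) fails.
\end{proof}

\begin{Ex}
The conditions of Theorem \ref{thm:criterion} hold for the cone over a smooth connected projective variety, since its limit varieties are translates of the cone and linear spaces.

They also hold for the variety of matrices of rank at most $k$, whose singularities are in general not isolated. Indeed, after unitary changes of basis, the matrices $x_j/r_j$ are diagonal, with $l$ entries tending to infinity and the remaining block tending to a matrix $A$. Taking Schur complements, the limit variety is $\{w:\mathrm{rank}(w_{22}+A)\leq k-l\}$, where $w_{22}$ is the corresponding block of $w$. This variety is irreducible.

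In Example \ref{ex:A}, the tangent cone $w_1w_2=0$ is a reducible limit variety.
\end{Ex}

\subsection{Real semialgebraic sets}

The real points in a ball may be much thinner than the ball, so that limit varieties do not see them. We replace the projection by a parametrization. As in the work of G. Binyamini and D. Novikov \cite{BN}, long intervals are treated by the maximum principle on annuli. Below, ``bounded'' refers to bounds in terms of $n$ and of the complexity. A semialgebraic map has the complexity of its graph.

\subsubsection*{Auxiliary results}
We will use the following consequence of B\'ezout's theorem. Let $\gamma$ be a holomorphic branch of an algebraic map from $\C$ to $\C^n$ of bounded degree, and let $p$ be a polynomial of degree $q\geq1$. Then $p\circ\gamma$ is constant or takes each value at most $Cq$ times. Thus Corollary \ref{cor:valent} applies to it.

\begin{Lemma}\label{lem:anchor}
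Let $\gamma:(0,1)\to\R^n$ be a semialgebraic map of bounded complexity with relatively compact image. There are boundedly many affine maps $\mu_l:(0,1)\to(0,1)$, possibly constant, with the following property. For every polynomial $p$ of degree $q\geq1$ there is an index $l$ such that
$$|p(\gamma(\mu_l(\lambda)))|\geq C^{-q}\sup_{(0,1)}|p\circ\gamma|$$
for all $\lambda$ in a set of measure at least $1/2$. If $\gamma$ varies in a semialgebraic family, the $\mu_l$ can be chosen to vary semialgebraically.
\end{Lemma}

\begin{proof}
Each coordinate of $\gamma(\mu)$ is a root of a nonzero squarefree polynomial $P(\mu,\cdot)$ of bounded degree. Let $\Sigma\subset\C$ consist of $0$, $1$, the discontinuities of $\gamma$, and the zeros of the leading coefficients and of the discriminants of these polynomials. The real parts of the points of $\Sigma$ divide $(0,1)$ into boundedly many intervals. We take the division points as constant maps $\mu_l$. On each interval $(e,e+2h)$, the map $\gamma$ extends holomorphically to the strip $e<\mathrm{Re}\,\mu<e+2h$. We treat the half $(e,e+h]$, the other half being symmetric.

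Consider the numbers $2^i\rho$, where $|i|\leq2$ and $\rho$ is $h$ or one of the distances $|z-e|$, $z\in\Sigma$. List those which lie in $(0,h]$ as $\sigma_1<\dots<\sigma_N=h$, and put $\sigma_0=0$. For $1\leq i\leq N$ we take the map
$$\lambda\longmapsto e+\sigma_i(\tfrac12+\lambda).$$
All these choices are semialgebraic in families.

Let $F=p\circ\gamma$. Let $m_i$ be a median of $|F|$ on the image of the $i$-th map, so that each of the inequalities $|F|\leq m_i$ and $|F|\geq m_i$ holds on at least half of this image. It suffices to prove that $|F|\leq C^q\max_im_i$ on each interval $(e+\sigma_{i-1},e+\sigma_i]$.

If $\sigma_i\leq2\sigma_{i-1}$, this follows from Corollary \ref{cor:valent} on the disc $\D(e+\sigma_i,\sigma_i)$, which lies in the strip.

Suppose that $\sigma_i>2\sigma_{i-1}$. Then $\Sigma$ misses the annulus $\sigma_{i-1}/4<|\mu-e|<4\sigma_i$, for otherwise one of the listed numbers would lie in $(\sigma_{i-1},\sigma_i)$. In the coordinate $\zeta=\log(\mu-e)$, the function $F$ thus extends to the corresponding vertical strip, with period $2\pi\sqrt{-1}\,\nu$ for a bounded integer $\nu\geq1$. Apply Corollary \ref{cor:valent} on the rectangle
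$$|\mathrm{Re}\,\zeta-\log\sigma_i|<\log3,\qquad|\mathrm{Im}\,\zeta|<2\pi\nu ,$$
on which $\zeta\mapsto\mu$ has bounded valency. It gives $|F|\leq C^qm_i$ on the line $\mathrm{Re}\,\zeta=\log\sigma_i$. If $i>1$, we get in the same way $|F|\leq C^qm_{i-1}$ on the line $\mathrm{Re}\,\zeta=\log\sigma_{i-1}$. If $i=1$, the Puiseux expansion of $\gamma$ at $e$ has no negative exponents, because $\gamma$ has relatively compact image. In both cases the maximum principle gives the required bound.
\end{proof}

\subsubsection*{The result for real sets}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Put $S_t=\{y\in S:|y-x|=t\}$. We take a cell decomposition of $\{(t,y):t>0,\ y\in S_t\}$ (see \cite{BCR}). It gives boundedly many semialgebraic maps of bounded complexity
$$\gamma:J_\gamma\times(0,1)^n\longrightarrow\R^n,$$
where $J_\gamma$ is a point or an open interval, such that $S_t$ is the union of the images of the maps $\gamma(t,\cdot)$ with $t\in J_\gamma$.

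Apply Lemma \ref{lem:anchor} to the first variable of the cube, with $t$ and the other variables as parameters, and substitute the maps $\mu_l$ for this variable. Then do the same with the second variable in each of the resulting maps, and so on. We obtain a list $\Gamma$ of boundedly many semialgebraic maps $\gamma'(t,\lambda)$ of bounded complexity, each defined on some $J_\gamma\times(0,1)^n$, with $\gamma'(t,\lambda)\in S_t$. The list does not depend on any polynomial. By the Lemma and Fubini's theorem, for every $y\in S_t$ and every $p$ of degree $q\geq1$,
\begin{equation}\label{eq:many}
\max_{\gamma'\in\Gamma}|p(\gamma'(t,\lambda))|\geq C^{-q}|p(y)|\quad\text{for $\lambda$ in a set of measure at least $2^{-n}$.}
\end{equation}
The maximum is taken over the maps which are defined at $t$.

Choose a nonzero polynomial $Q(t,\lambda)=\sum_iQ_i(\lambda)t^i$ of bounded degree with two properties. First, all the maps in $\Gamma$ for which $J_\gamma$ is an interval are continuous where $Q\neq0$. Second, each of their coordinates is a root of a polynomial over $\R[t,\lambda]$, of bounded degree, whose leading coefficient and discriminant divide $Q$. Write $\|Q_i\|$ for the supremum of $|Q_i|$ on the cube. We take as $\rho_1,\dots,\rho_N$ the positive finite endpoints of the sets $J_\gamma$ and the numbers
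$$\big(\|Q_i\|/\|Q_j\|\big)^{1/(j-i)},\qquad i<j,\quad Q_iQ_j\neq0 .$$

Let $\Lambda$ be a large constant, and let $r$ lie outside the intervals $[\rho_l/\Lambda,\Lambda\rho_l]$. Every $J_\gamma$ which meets $[r,2r]$ then contains $(r/4,4r)$. This settles the case of constant $p$. If $i$ maximizes $\|Q_i\|r^i$, then $\|Q_j\|r^j\leq\Lambda^{-1}\|Q_i\|r^i$ for $j\neq i$. There is $\eta>0$, depending only on $n$ and on the degree, such that $|Q_i(\lambda)|\geq\eta\|Q_i\|$ outside a set of measure less than $2^{-n}$. If $\Lambda$ is large enough, then for these $\lambda$ the polynomial $Q(\cdot,\lambda)$ has no zeros in the annulus $r/4<|t|<4r$.

Let $y\in S_{t_0}$ with $r\leq t_0<2r$, and let $p$ have degree $q\geq 1$. By (\ref{eq:many}) we can choose such a $\lambda$, and $\gamma'\in\Gamma$, with $|p(y)|\leq C^q|p(\gamma'(t_0,\lambda))|$. The map $\gamma'(\cdot,\lambda)$ extends from $(r/4,4r)$ to a holomorphic algebraic map on the half annulus $\{r/4<|t|<4r,\ \mathrm{Re}\,t>0\}$. It sends the segment $[r/2,3r/4]$ into $S\cap\B(x,r)$. After rescaling by $r$, Corollary \ref{cor:valent} gives
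$$|p(\gamma'(t_0,\lambda))|\leq C^q\|p\|_{S\cap\B(x,r)},$$
which completes the proof.
\end{proof}

\end{document}
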